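\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Kneip--Sarda bounds\\ for the Lasso in factor-augmented regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kneip and Sarda (2011) gave finite sample bounds for the Lasso in a high-dimensional regression whose predictors follow an approximate factor model and are supplemented by their leading principal components. We give a short, self-contained proof of these bounds. It rests on the fact that the projection onto the leading empirical eigenvectors is bounded on $\ell_1$, with a norm that does not depend on the dimension. A single inequality then controls both the variances of the projected predictors and the restricted eigenvalue. All constants are explicit, and the dependence of the penalty on the eigenvalue gap $v$ improves from $v^{-3/2}$ to $v^{-1}$. We also obtain the confidence level stated in the original theorem, which is higher than the one its proof yields.
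\end{abstract}

\section{Introduction}

Consider a response $Y_i$ and a vector $X_i\in\R^p$ of strongly correlated predictors, $i=1,\dots,n$, where $p$ may far exceed $n$. Kneip and Sarda (2011), henceforth KS, write $X_i=W_i+Z_i$ as the sum of a common part and a specific part, and study the augmented model
\begin{equation}\label{model}
Y_i=\sum_{r=1}^k\alpha_r\xi_{ir}+\sum_{j=1}^p\beta_jX_{ij}+\eps_i .
\end{equation}
The $\xi_{ir}$ are the standardized leading principal component scores of $W_i$, and at most $S$ of the $\beta_j$ are nonzero. The unknown scores are replaced by empirical ones, these are projected out of the predictors, and the Lasso of Tibshirani (1996) is applied. The main result of KS, their Theorem 4, bounds the $\ell_1$ estimation error and the prediction error of this procedure. When $k$, $S$, $\alpha$ and the eigenvalue gap are fixed, the bounds are of order $\sqrt{\log p/n}$ and $\log p/n+1/p$.

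Since the design is built from estimated eigenvectors, two facts have to be established before a Lasso argument can start.
\begin{itemize}
\item The projected predictors keep enough variability to satisfy the restricted eigenvalue condition of Bickel, Ritov and Tsybakov (2009).
\item The error in the scores is nearly uncorrelated with each column of the design. The Cauchy--Schwarz inequality does not suffice here, because this error contains a term of size $p^{-1/2}$, which may be much larger than $\sqrt{\log p/n}$.
\end{itemize}

The literature offers two routes. KS expand the projection eigenvector by eigenvector and estimate the resulting terms, separately for the variances (their Theorem 3), the restricted eigenvalue (their Proposition 2) and the correlations. They then import the Lasso inequalities of Bickel, Ritov and Tsybakov (2009). Later work usually relies on consistency theory for estimated factors and specific components, in the manner of Bai (2003). For factor-augmented regression see Fan, Ke and Wang (2020), Fan, Masini and Medeiros (2023), Fan, Lou and Yu (2024) and Beyhum and Striaukas (2024). For the related problem of hidden confounding see \'Cevid, B\"uhlmann and Meinshausen (2020) and Guo, \'Cevid and B\"uhlmann (2022). These papers work under other hypotheses, typically strong factors and further conditions on tails or moments. To our knowledge none of them contains the theorem of KS.

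We neither expand the projected covariance matrix nor estimate the $Z_i$. Instead we let the projection act on the \emph{coefficient vector}. The diagonal of the empirical covariance matrix shows that the projection increases $\ell_1$ norms by a bounded factor and hardly shortens a sparse vector in $\ell_2$. The usual passage from entrywise covariance bounds to quadratic forms [see van de Geer and B\"uhlmann (2009)] therefore applies directly to the projected vector. This proves the first fact in one display, and the second follows from the same observation.

Several ingredients are borrowed. KS bound the coordinates of the empirical eigenvectors through the diagonal of the covariance matrix. An $\ell_1$ bound for the projection, with an extra factor $\sqrt k$, occurs as a side step late in their proof; what we add is to base the whole argument on it. Our splitting of the score error is also theirs. The eigenvector estimate is the argument of Davis and Kahan (1970). Raising the confidence level of the Lasso by Gaussian concentration about the median is due to Bellec and Tsybakov (2017) and Bellec, Lecu\'e and Tsybakov (2018). The only results we use without proof, apart from elementary inequalities, are Weyl's inequality and Gaussian concentration.

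Sections~\ref{s2} and~\ref{s3} describe the assumptions and the estimator. They include one gap condition that KS use without listing it, and without which their theorem is false. Section~\ref{s4} states three inequalities for the empirical principal components. Section~\ref{s5} gives the error bounds and recovers the theorem of KS. All proofs are in the Appendix.

\section{The setup}\label{s2}

The pairs $(W_i,Z_i)$ are i.i.d.\ and centered, with $\E(W_iZ_i^T)=0$. The matrix $\Psi=\E(Z_iZ_i^T)$ is diagonal with entries $\sigma_j^2$, and $\E(Z_{ij}Z_{ij'}Z_{il}Z_{il'})=0$ whenever $j\notin\{j',l,l'\}$. Thus $\Sigma=\E(X_iX_i^T)=\Gamma+\Psi$ with $\Gamma=\E(W_iW_i^T)$. The errors $\eps_i$ are i.i.d.\ $\mathcal N(0,\sigma^2)$, $\sigma>0$, and independent of all $(W_i,Z_i)$.

Let $X,W,Z$ be the $n\times p$ matrices with rows $X_i^T,W_i^T,Z_i^T$, and let $\wh\Sigma=X^TX/n$. On $\R^n$ we use $\langle w,w'\rangle_n=w^Tw'/n$ and the associated norm $\|\cdot\|_n$. For a matrix $M$, $\|M\|$ is the operator norm and $|M|_\infty$ the largest absolute entry. The $e_j$ are the standard basis vectors. For positive constants $C_0,D_0,D_1,D_3$ put
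\[
\delta=C_0\sqrt{\log p/n},\qquad D=D_0+\delta .
\]
The following assumptions are contained in those of KS with the same labels.
\begin{itemize}
\item[(A.1)] $\sigma_j^2\ge D_1$, $\E X_{ij}^2\le D_0$ and $\E Z_{ij}^4\le D_3$ for all $j$.
\item[(A.2)] The event $\mathcal E$ on which
\[
|\wh\Sigma-\Sigma|_\infty\le\delta,\qquad |Z^TZ/n-\Psi|_\infty\le\delta,\qquad |W^TZ/n|_\infty\le\delta
\]
has probability at least $A(n,p)$.
\end{itemize}

\section{The augmented model}\label{s3}

\subsection{Identifiability}

Let $\lambda_1\ge\dots\ge\lambda_p$ be the eigenvalues of $\Gamma/p$, with orthonormal eigenvectors $\psi_r$, and let $1\le k<p$. The scores in (\ref{model}) are the entries of
\[
\xi_r=W\gamma_r,\qquad \gamma_r=\psi_r/\sqrt{p\lambda_r},\qquad r=1,\dots,k.
\]
They are determined up to sign under the following condition.
\begin{itemize}
\item[(A.3)] For some $v\in(0,1]$, $\lambda_r-\lambda_{r+1}\ge v$ for $r=1,\dots,k$.
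\end{itemize}
In particular $\lambda_k\ge v$. For $r=k$, KS list only $\lambda_k\ge v$, which is the same condition in an exact $k$-factor model. In general their eigenvector bound uses the gap $\lambda_k-\lambda_{k+1}$ as well, and Remark~\ref{gap} shows that it cannot be omitted.

\subsection{Estimation}

Let $\wh\lambda_1\ge\dots\ge\wh\lambda_p$ and $\wh\psi_r$ be the eigenvalues and orthonormal eigenvectors of $\wh\Sigma/p$. As in KS, signs are chosen so that $\wh\psi_r^T\psi_r\ge0$. Define
\[
\wh\xi_r=\frac{X\wh\psi_r}{\sqrt{p\wh\lambda_r}},\qquad
\Pi=\sum_{r=1}^k\wh\psi_r\wh\psi_r^T,\qquad \wh P=I-\Pi,\qquad d_j=\|X\wh Pe_j\|_n .
\]
The design $\Phi$ has the $N=k+p$ columns $\wh\xi_1,\dots,\wh\xi_k$ and $X\wh Pe_1/d_1,\dots,X\wh Pe_p/d_p$. For $\langle\cdot,\cdot\rangle_n$ all columns have norm one, and each of the first $k$ is orthogonal to all the others. Splitting $X\beta=X\Pi\beta+X\wh P\beta$ turns (\ref{model}) into
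\begin{equation}\label{proj}
Y=\Phi\theta+\wt\eps+\eps,\qquad \wt\eps=\sum_{r=1}^k\alpha_r(\xi_r-\wh\xi_r),
\end{equation}
where
\begin{equation}\label{theta}
\theta_r=\alpha_r+\sqrt{p\wh\lambda_r}\,\wh\psi_r^T\beta\quad(r\le k),\qquad \theta_{k+j}=d_j\beta_j\quad(j\le p).
\end{equation}
The vector $\theta$ has at most $s=k+S$ nonzero entries. For $\rho>0$ the Lasso estimator is any
\begin{equation}\label{lasso}
\wh\theta\in\mathop{\arg\min}_{t\in\R^N}\ \|Y-\Phi t\|_n^2+2\rho\|t\|_1 .
\end{equation}
(The square is missing from the display in KS, but it is this criterion that they analyze.) The estimators $\wh\alpha,\wh\beta$ are obtained by solving (\ref{theta}) with $\wh\theta$ in place of $\theta$.

\section{Empirical principal components: Three inequalities}\label{s4}

We need one condition on the sizes of $n$ and $p$.
\begin{itemize}
\item[(A.4$^*$)] $\displaystyle \frac{D_0}{p}\le\delta\le\frac{D_1v}{20D_0}$.
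\end{itemize}
The first inequality is part of assumption (A.4) of KS. The second will be deduced from their hypotheses in Corollary~\ref{ks}. The next theorem is deterministic, and it contains all that we need to know about the design.

\begin{theorem}\label{pca}
Assume \textup{(A.1)}, \textup{(A.3)} and \textup{(A.4$^*$)}. On $\mathcal E$ we have $\wh\lambda_k>0$ and $D_1/2\le d_j^2\le D$ for all $j$, so that $\Phi$ is well defined. Moreover, for all $b\in\R^p$ and $r\le k$,
\begin{align}
\|X\wh Pb\|_n^2&\ge D_1\|b\|_2^2-10D_0\,\frac{\delta}{v}\,\|b\|_1^2,\label{i1}\\
\|X\gamma_r-\wh\xi_r\|_n&\le 8\,\frac\delta v,\label{i2}\\
\|\Phi^TZ\gamma_r/n\|_\infty&\le 12\sqrt{\frac{D_0}{D_1}}\,\frac\delta v.\label{i3}
\end{align}
\end{theorem}

Inequality (\ref{i1}) settles the first of the two points in the Introduction. The other two inequalities settle the second, because
\begin{equation}\label{split}
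\xi_r-\wh\xi_r=(X\gamma_r-\wh\xi_r)-Z\gamma_r .
\end{equation}

\section{Error bounds for the augmented model}\label{s5}

For $J\subset\{1,\dots,N\}$ let $\Delta_J$ agree with $\Delta\in\R^N$ on $J$ and vanish elsewhere. The restricted eigenvalue, written $\kappa(k+S,3)$ in KS, is
\[
\kappa=\min\Big\{\frac{\|\Phi\Delta\|_n}{\|\Delta_J\|_2}:\ |J|\le s,\ \Delta\ne0,\ \|\Delta_{J^c}\|_1\le3\|\Delta_J\|_1\Big\}.
\]

\begin{prop}\label{re}
Under the assumptions of Theorem~\ref{pca}, on $\mathcal E$,
\[
\kappa^2\ge\frac{D_1}{D}-\frac{320\,sD_0\delta}{D_1v}.
\]
\end{prop}

The second proposition is the standard Lasso argument, modified to allow an additional noise term of small empirical norm. It holds for any design with columns of $\|\cdot\|_n$-norm one.

\begin{prop}\label{det}
Suppose that $\kappa>0$ and $Y=\Phi\theta+w+w'$, where $\theta$ has at most $s$ nonzero entries, $\|\Phi^Tw/n\|_\infty\le\rho/2$ and $\|w'\|_n\le\rho$. Then
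\[
\|\wh\theta-\theta\|_1\le\frac{7s\rho}{\kappa^2},\qquad \|\Phi(\wh\theta-\theta)\|_n^2\le\frac{11s\rho^2}{\kappa^2}.
\]
\end{prop}

We can now state the main result. Bounds with $\kappa=0$ are read as $+\infty$. The prediction error is
\[
\mathcal R=\Big\|\sum_{r=1}^k\wh\alpha_r\wh\xi_r+X\wh\beta-\sum_{r=1}^k\alpha_r\xi_r-X\beta\Big\|_n^2 .
\]

\begin{theorem}\label{main}
Assume \textup{(A.1)--(A.3)} and \textup{(A.4$^*$)}. Let $A>2\sqrt2$ and
\begin{equation}\label{rho}
\rho\ge A\sigma\sqrt{\frac{\log N}{n}}+40\sqrt{\frac{D_0}{D_1}}\,\|\alpha\|_1\frac\delta v .
\end{equation}
With probability at least $A(n,p)-N^{-A^2/2}$, the event $\mathcal E$ occurs and
\begin{equation}\label{est}
\|\wh\alpha-\alpha\|_1\le\frac{10s\rho}{\kappa^2}\Big(1+\sqrt{\frac{kD}{D_1}}\Big),\qquad
\|\wh\beta-\beta\|_1\le\frac{10s\rho}{\kappa^2\sqrt{D_1}} .
\end{equation}
With probability at least $A(n,p)-N^{-A^2/2}-1/n$,
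\begin{equation}\label{pred}
\mathcal R\le\frac{22s\rho^2}{\kappa^2}+\frac{256\,\|\alpha\|_1^2\delta^2}{v^2}+\frac{12\sqrt{D_3}\,\|\alpha\|_2^2}{pv}.
\end{equation}
\end{theorem}

The theorem of KS is expressed through constants $M_1,M_3,M_4,M_5$. They are specified only as being finite and independent of $n,p,k,S$, and the statements that introduce them remain true when they are increased. We allow any $M_1\ge0$ and any
\[
M_3\ge\max\{128C_0^2,\,6\sqrt{D_3}\},\qquad M_4\ge20C_0D_0,\qquad M_5\ge40C_0\sqrt{D_0/D_1}.
\]
With $\ell=\sqrt{\log p/n}$, set
\[
D_1'=D_1-\frac{M_1k\ell}{\sqrt v},\qquad
K=\Big(\frac{D_1}{D}-\frac{24\,sM_4k^2\ell}{vD_1'}\Big)_+^{1/2}.
\]
Assumption (A.5) of KS is $D_1'>D_1/2$, and $K$ is their $\mathbf K_{n,p}(k,S,3)$. Their display for $K$ has $v^{1/2}$ in place of $v^{-1/2}$ inside $D_1'$. We use only that this quantity lies in $(0,D_1]$, so both readings are covered.

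\begin{cor}[Theorem 4 of KS]\label{ks}
Assume \textup{(A.1)--(A.3)}, $\delta\ge D_0/p$, $D_1'>0$ and $K>0$. Let $A>2\sqrt2$ and
\[
\rho=A\sigma\sqrt{\frac{\log(k+p)}{n}}+\frac{M_5\|\alpha\|_1}{v^{3/2}}\sqrt{\frac{\log p}{n}} .
\]
With probability at least $A(n,p)-(k+p)^{-A^2/2}$ we have $\kappa\ge K$ and
\[
\|\wh\alpha-\alpha\|_1\le\frac{16(k+S)}{\kappa^2}\,\rho\,\Big(1+k\sqrt{\frac{D}{D_1'}}\Big),\qquad
\|\wh\beta-\beta\|_1\le\frac{16(k+S)}{\kappa^2\sqrt{D_1'}}\,\rho .
\]
With probability at least $A(n,p)-(k+p)^{-A^2/2}-k/n$,
\[
\mathcal R\le\frac{32(k+S)}{\kappa^2}\rho^2+\frac{2k\|\alpha\|_2^2M_3}{v^3}\Big(\frac{\log p}{n}+\frac{v^2}{p}\Big).
\]
\end{cor}

The remaining hypotheses of KS are not needed. Their symbol $\alpha_{\rm sum}^2$ in the last bound may be read as $\|\alpha\|_2^2$ or as $\|\alpha\|_1^2$, and we have taken the smaller of the two.

\begin{rem}
The union bound used in KS gives the failure probability $N^{1-A^2/8}$ for the noise, whereas their theorem states $N^{-A^2/2}$. We use Gaussian concentration only to close this gap. For the weaker level one may take $w'=0$ in Proposition~\ref{det} and apply the union bound.
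\end{rem}

\begin{rem}\label{gap}
The theorem fails if $\lambda_k-\lambda_{k+1}\ge v$ is replaced by $\lambda_k\ge v$. Let $k=1$, $\alpha_1=1$, $\beta=0$ and $S=0$, and let $n=p\to\infty$ through even values. Take $W_{ij}=f_i+(-1)^jf_i'$, with all $f_i,f_i',Z_{ij}$ independent standard normal. Then $\lambda_1=\lambda_2=1$, and either $f$ or $f'$ can serve as $\xi_1$. For large $C_0$, the conditions listed by KS eventually hold with $v=1$ and $A(n,p)\to1$. Also $\kappa$ stays away from zero on $\mathcal E$, since Proposition~\ref{re} uses (A.3) only through $\lambda_k\ge v$. The three bounds would give $\wh\alpha_1\to1$, $\|X\wh\beta\|_n\le\sqrt D\|\wh\beta\|_1\to0$ and $\mathcal R\to0$, hence $\|\wh\xi_1-\xi_1\|_n\to0$, all in probability. But up to sign $\wh\xi_1$ depends on $X$ alone, and it cannot approach both of the asymptotically orthogonal vectors $f$ and $f'$.
\end{rem}

\section*{Appendix}
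\setcounter{equation}{0}
\renewcommand{\theequation}{P.\arabic{equation}}

We use two classical results. \emph{Weyl's inequality} states that the $r$th largest eigenvalues of two symmetric matrices $M,M'$ differ by at most $\|M-M'\|$. \emph{Gaussian concentration} [Borell (1975); see Ledoux (2001)] states that if $\eps\sim\mathcal N(0,\sigma^2I_n)$ and $B\subset\R^n$ is closed with $P(\eps\in B)\ge1/2$, then
\begin{equation}\label{conc}
P\Big(\min_{w\in B}\|\eps-w\|_2>\sigma t\Big)\le e^{-t^2/2}\qquad\text{for all }t\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{pca}]
The diagonal entries of $\Gamma$ and $\Psi$ are at most $D_0$. Hence $D_1\le D_0$ and $v\le\lambda_1\le\operatorname{tr}(\Gamma)/p\le D_0$, and (A.4$^*$) gives $\delta\le v/20\le D_0/20$ and $p\ge20$. Put $T=\wh\Sigma/p$. Since $\|M\|\le p|M|_\infty$ for $p\times p$ matrices, Weyl's inequality yields
\begin{equation}\label{weyl}
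\max_{r\le p}|\wh\lambda_r-\lambda_r|\le\|T-\Gamma/p\|\le\delta+D_0/p\le2\delta\le v/10 .
\end{equation}
In particular $\wh\lambda_k\ge0.9v$. The spectral decomposition of $\wh\Sigma$ gives
\begin{equation}\label{diag}
\sum_{r=1}^kp\wh\lambda_r\wh\psi_{rj}^2+d_j^2=\wh\Sigma_{jj}\le D .
\end{equation}
Let $L=\sqrt{2D_0/v}\ge1$. By (\ref{diag}), $\|\Pi e_j\|_2^2=\sum_{r\le k}\wh\psi_{rj}^2\le D/(0.9pv)\le L^2/p$. The triangle inequality now gives the key estimate
\begin{equation}\label{key}
\|\Pi b\|_1\le\sqrt p\,\|\Pi b\|_2\le L\|b\|_1\qquad\text{for all }b\in\R^p .
\end{equation}

\emph{Proof of (\ref{i1}).} By (\ref{key}), the vector $u=\wh Pb$ satisfies $\|u\|_1\le2L\|b\|_1$ and $\|u\|_2^2\ge\|b\|_2^2-L^2\|b\|_1^2/p$. Since $\Sigma-D_1I$ is positive semidefinite and $D_1/p\le\delta$,
\[
\|Xu\|_n^2\ge u^T\Sigma u-\delta\|u\|_1^2\ge D_1\|u\|_2^2-\delta\|u\|_1^2\ge D_1\|b\|_2^2-5\delta L^2\|b\|_1^2 .
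\]
This is (\ref{i1}). Taking $b=e_j$ and using (A.4$^*$) gives $d_j^2\ge D_1/2$, while $d_j^2\le D$ by (\ref{diag}).

\emph{Proof of (\ref{i2}).} Let $h=\psi_r-\wh\psi_r$ and $c=\wh\psi_r^T\psi_r\in[0,1]$. By (\ref{weyl}), the matrix $T-\lambda_rI$ maps both $\psi_r$ and $\wh\psi_r$ to vectors of length at most $2\delta$. By (\ref{weyl}) and (A.3), $|\wh\lambda_l-\lambda_r|\ge0.9v$ for all $l\ne r$. Expanding $\psi_r$ in the basis $(\wh\psi_l)$ therefore gives $(0.9v)^2(1-c^2)\le4\delta^2$. As $\|h\|_2^2=2(1-c)\le2(1-c^2)$, we get $\|h\|_2\le4\delta/v$. Consequently
\[
\frac{\|Xh\|_n^2}{p\lambda_r}=\|h\|_2^2+\frac{h^T(T-\lambda_rI)h}{\lambda_r}\le\|h\|_2^2+\frac{4\delta}{v}\|h\|_2\le\frac{32\delta^2}{v^2}.
\]
Now
\[
X\gamma_r-\wh\xi_r=\frac{Xh}{\sqrt{p\lambda_r}}+\Big(\sqrt{\wh\lambda_r/\lambda_r}-1\Big)\wh\xi_r ,
\]
and the last coefficient is at most $|\wh\lambda_r/\lambda_r-1|\le2\delta/v$ in absolute value. Since $\sqrt{32}+2<8$, (\ref{i2}) follows.

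\emph{Proof of (\ref{i3}).} We have $\|\gamma_r\|_1\le\sqrt p\,\|\gamma_r\|_2\le v^{-1/2}$. From $p\lambda_r\psi_{rj}^2\le\Gamma_{jj}\le D_0$ we also get $\|\gamma_r\|_\infty\le\sqrt{D_0}/(pv)$. On $\mathcal E$, $|X^TZ/n-\Psi|_\infty\le2\delta$. Thus each entry of $g=X^TZ\gamma_r/n$ is within $2\delta/\sqrt v$ of the corresponding entry of $\Psi\gamma_r$. Using $\|\Psi\|\le D_0\le p\delta$ and $v\le D_0$, we obtain
\[
\|g\|_\infty\le3\sqrt{D_0}\,\delta/v,\qquad \|g\|_2\le3\delta\sqrt{p/v}.
\]
The first $k$ entries of $\Phi^TZ\gamma_r/n$ are $\wh\psi_l^Tg/(p\wh\lambda_l)^{1/2}$, $l\le k$, and they are bounded in absolute value by $\|g\|_2/\sqrt{0.9pv}\le4\delta/v$. The others are $(g_j-e_j^T\Pi g)/d_j$, and they are bounded by
\[
\sqrt{\frac2{D_1}}\Big(\|g\|_\infty+\frac{L}{\sqrt p}\|g\|_2\Big)\le(3\sqrt2+6)\sqrt{\frac{D_0}{D_1}}\,\frac\delta v .
\]
Since $3\sqrt2+6<12$ and $D_1\le D_0$, this proves (\ref{i3}).
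\end{proof}

\begin{proof}[Proof of Proposition~\ref{re}]
Given $\Delta\in\R^N$, put $b_j=\Delta_{k+j}/d_j$. The orthogonality of the columns, (\ref{i1}) and $D_1/2\le d_j^2\le D$ give
\[
\|\Phi\Delta\|_n^2=\sum_{r=1}^k\Delta_r^2+\|X\wh Pb\|_n^2\ge\frac{D_1}{D}\|\Delta\|_2^2-\frac{20D_0\delta}{D_1v}\|\Delta\|_1^2 .
\]
In the definition of $\kappa$ we have $\|\Delta\|_1^2\le16\|\Delta_J\|_1^2\le16s\|\Delta_J\|_2^2$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{det}]
Let $J$ be the support of $\theta$, and put
\[
\Delta=\wh\theta-\theta,\quad x=\|\Phi\Delta\|_n,\quad a=\|\Delta_J\|_1,\quad a'=\|\Delta_{J^c}\|_1,\quad m=\sqrt s/\kappa .
\]
The columns have norm one, so $\kappa\le1$ and $m\ge1$. The optimality condition for (\ref{lasso}) is $\Phi^T(w+w'-\Phi\Delta)/n=\rho z$, where $\|z\|_\infty\le1$ and $z^T\wh\theta=\|\wh\theta\|_1$. Take the inner product with $\Delta$. Since $z^T\Delta\ge\|\wh\theta\|_1-\|\theta\|_1\ge a'-a$ and $\langle w+w',\Phi\Delta\rangle_n\le\rho(a+a')/2+\rho x$, we find
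\begin{equation}\label{basic}
x^2+\frac\rho2(a'-3a)\le\rho x .
\end{equation}
As $\rho x-x^2\le\rho^2/4$, it follows that $a'\le3a+\rho/2$. By shrinking $\Delta_{J^c}$ if necessary, we thus obtain a vector $\Delta'$ with $\Delta'_J=\Delta_J$, $\|\Delta'_{J^c}\|_1\le3a$ and $\|\Delta-\Delta'\|_1\le\rho/2$. The definition of $\kappa$ and the normalization of the columns give
\[
a\le\sqrt s\,\|\Delta_J\|_2\le m\|\Phi\Delta'\|_n\le m(x+\rho/2).
\]
Adding $2\rho a$ to both sides of (\ref{basic}) now yields $x^2+\frac\rho2\|\Delta\|_1\le3\rho mx+\rho^2m^2$, that is,
\[
\Big(x-\frac32\rho m\Big)^2+\frac\rho2\|\Delta\|_1\le\frac{13}4\rho^2m^2 .
\]
Hence $\|\Delta\|_1\le7\rho m^2$ and $x^2\le\frac14(3+\sqrt{13})^2\rho^2m^2\le11\rho^2m^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Condition on a realization of $(W,Z)$ in $\mathcal E$, and let $\rho_0=A\sigma\sqrt{\log N/n}$. We may assume $\kappa>0$. By (\ref{split}), (\ref{i2}), (\ref{i3}) and (\ref{rho}),
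\[
\|\Phi^T\wt\eps/n\|_\infty\le20\sqrt{\frac{D_0}{D_1}}\,\|\alpha\|_1\frac\delta v\le\frac{\rho-\rho_0}2 .
\]
Let $B=\{w:\|\Phi^Tw/n\|_\infty\le\rho_0/2\}$. The entries of $\Phi^T\eps/n$ are $\mathcal N(0,\sigma^2/n)$, and a standard normal variable exceeds $t$ in absolute value with probability at most $e^{-t^2/2}/t$. Since $A/2>\sqrt2$ and $N>20$, the union bound gives $P(\eps\notin B)\le(2\log N)^{-1/2}<1/2$. Apply (\ref{conc}) with $t=A\sqrt{\log N}$. Outside an event of conditional probability at most $N^{-A^2/2}$, we can write $\eps=\eps'+\eps''$ with $\eps'\in B$ and $\|\eps''\|_n\le\rho_0$. By (\ref{proj}), Proposition~\ref{det} then applies with $w=\wt\eps+\eps'$ and $w'=\eps''$. All this happens with unconditional probability at least $A(n,p)-N^{-A^2/2}$.

Put $\Delta=\wh\theta-\theta$. By (\ref{theta}), $\|\wh\beta-\beta\|_1\le\sqrt{2/D_1}\,\|\Delta\|_1$. By (\ref{diag}) and the Cauchy--Schwarz inequality, $\sum_{r\le k}(p\wh\lambda_r)^{1/2}|\wh\psi_{rj}|\le\sqrt{kD}$, so (\ref{theta}) also gives
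\[
\|\wh\alpha-\alpha\|_1\le\|\Delta\|_1+\sqrt{kD}\,\|\wh\beta-\beta\|_1 .
\]
As $7\sqrt2<10$, this proves (\ref{est}).

For the prediction error let $\gamma=\sum_{r\le k}\alpha_r\gamma_r$, so that $\|\gamma\|_2^2\le\|\alpha\|_2^2/(pv)$. By (\ref{proj}), (\ref{split}) and (\ref{i2}),
\[
\mathcal R=\|\Phi\Delta-\wt\eps\|_n^2\le2\|\Phi\Delta\|_n^2+4(8\|\alpha\|_1\delta/v)^2+4\|Z\gamma\|_n^2 .
\]
The vector $\gamma$ is not random. We have $\E(\gamma^TZ_i)^2\le\sqrt{D_3}\,\|\gamma\|_2^2$. In the expansion of $\E(\gamma^TZ_i)^4$ only terms whose indices occur in pairs remain, so $\E(\gamma^TZ_i)^4\le3D_3\|\gamma\|_2^4$. By Chebyshev's inequality, $\|Z\gamma\|_n^2\le3\sqrt{D_3}\,\|\gamma\|_2^2$ outside an event of probability at most $1/n$. This proves (\ref{pred}).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ks}]
Since $K>0$, $0<D_1'\le D_1$ and $M_4\ge20C_0D_0$,
\[
\frac{480\,sD_0\delta}{D_1v}\le\frac{24\,sM_4k^2\ell}{vD_1'}<\frac{D_1}{D}\le1 .
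\]
Hence (A.4$^*$) holds, and Proposition~\ref{re} gives $\kappa\ge K$ on $\mathcal E$. Since $v\le1$, the penalty satisfies (\ref{rho}). The bounds now follow term by term from (\ref{est}) and (\ref{pred}), using $D_1'\le D_1$, $k\ge1$, $v\le1$ and $\|\alpha\|_1^2\le k\|\alpha\|_2^2$.
\end{proof}

\end{document}
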